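\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ri}{\mathfrak{o}}
\newcommand{\mi}{\mathfrak{p}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\p}{\varpi}
\newcommand{\U}{\mathrm{U}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\title[Zeta integrals of newforms for unramified $\U(2,1)$]
{A short proof of Miyauchi's theorem on supercuspidal newforms for unramified $\U(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be an irreducible generic supercuspidal representation of
unramified $\U(2,1)$ over a $p$-adic field, $p$ odd.
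Miyauchi proved that the $L$-factor of $\pi$, defined by the zeta integrals of
Gelbart, Piatetski-Shapiro and Baruch, is the zeta integral of a newform.
We give a short proof, which involves no Hecke eigenvalues and assumes no
result about newforms. Their existence and uniqueness come out of the same argument.
\end{abstract}

\maketitle

\section*{Introduction}
An irreducible generic representation of $p$-adic $\mathrm{GL}(2)$ contains a
distinguished line, the vectors of minimal level.
By the work of Casselman \cite{Casselman} and Deligne \cite{Deligne},
the zeta integral of a suitable vector on this line is the $L$-factor,
and the minimal level is the exponent of the $\varepsilon$-factor.
This theory was carried over to $\mathrm{GL}(n)$ by Jacquet, Piatetski-Shapiro
and Shalika \cite{JPSS}, and to $\mathrm{PGSp}(4)$ by Roberts and Schmidt \cite{RS}.

Newforms for unramified $\U(2,1)$ were defined by Miyauchi \cite{M1}.
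In \cite{M2} he conjectured that they attain the $L$-factor of the
Rankin--Selberg integral of \cite{GPS} and \cite{Baruch}, and he proved this for
supercuspidal representations (Theorem~\ref{thm:main} below).
His proof starts from the main results of \cite{M1}: multiplicity one,
non-vanishing of the Whittaker functional on newforms, and lower bounds for the
conductor. He then computes a Hecke operator and a level lowering operator,
solves the resulting recursion, and compares the answer with an estimate of
the $L$-factor. His later proof for all generic representations \cite{M3}
builds on these computations.
For $\U(2n+1)$, Atobe, Oi and Yasuda \cite{AOY} obtained newforms from endoscopy and
the local Gan--Gross--Prasad conjecture. Cheng \cite{Cheng} used their theorem to
compute the zeta integrals, under a hypothesis on $\gamma$-factors.

Our purpose is to prove the theorem of \cite{M2} directly. There are two steps.
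Put $X=q^{1-2s}$, and let $M_n\subset\C[X,X^{-1}]$ be the space of
quotients $Z(s,W,\Phi)/L(s,\pi)$ in which $\Phi$ is the characteristic function
of a lattice of volume $q^{-n}$.
Counting sublattices gives $(1+X^j)M_n\subset M_{n+j}$.
Together with the functional equation, this shows that $1\in M_m$,
where $m$ is the exponent of the $\varepsilon$-factor (Proposition~\ref{prop:one}).
The second step shows that the elements of $M_n\cap\C[X]$ come from vectors of
level $n$, under a condition on the central character
(Proposition~\ref{prop:descent}). A comparison of degrees finishes the proof.
We quote only the results of Baruch that define the local factors, and the three
classical facts listed in subsection~\ref{subsec:notation}.

Several ideas are borrowed. The plan of finding a vector through its zeta integral
and proving its invariance afterwards is that of \cite{JPSS}, and so is the
comparison of degrees. For classical groups, vectors fixed by a maximal compact
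subgroup of the smaller group are used in this spirit in \cite{Tsai} and \cite{Cheng}.
Multiplication by $X$ and by $1+X$ reflects the level raising operators
$\eta$ and $\theta'$ of \cite{RS} and \cite{M1}.
The inductive step in Proposition~\ref{prop:descent} is Miyauchi's analogue
(\cite{M1} subsection 4.2) of the $\eta$-principle of \cite{RS}.
We give a shorter proof of it, keeping his averaging argument
(\cite{M1} Lemma 3.6). What we have not seen elsewhere is the first step,
and its use in place of the Hecke theory.

The paper is arranged as follows.
Section~\ref{sec:pre} sets up the groups, and section~\ref{sec:RS} treats the
zeta integrals and contains the first step.
In section~\ref{sec:main} we state the theorem and derive the formula for
$\varepsilon$-factors. Section~\ref{sec:level} contains the second step,
and section~\ref{sec:pf} completes the proof.

\section{Preliminaries}\label{sec:pre}

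\subsection{Notations}\label{subsec:notation}
Fix a finite extension $F$ of $\mathbf{Q}_p$, $p\neq2$, with uniformizer $\p$ and
residue field of order $q$. Let $E=F[\sqrt{\epsilon}]$, $\epsilon\in\ri_F^\times$,
be its unramified quadratic extension, with conjugation $x\mapsto\bar x$.
The symbols $\ri$ and $\mi$ denote rings of integers and their maximal ideals,
and $|\p|_E=q^{-2}$.
Let $G\subset\mathrm{GL}_3(E)$ be the isometry group of the hermitian form
$\bar x_1y_3+\bar x_2y_2+\bar x_3y_1$ on column vectors. It contains the elements
\[
u(x,y)=\begin{pmatrix}1&x&y\\&1&-\bar x\\&&1\end{pmatrix},\quad
t(a)=\begin{pmatrix}a&&\\&1&\\&&\bar a^{-1}\end{pmatrix},\quad
t_n=\begin{pmatrix}&&\p^{-n}\\&1&\\\p^n&&\end{pmatrix},
\]
where $y+\bar y+x\bar x=0$, $a\in E^\times$ and $n\in\Z$.
Put $\zeta=t(\p)$.
Let $U$ be the group of all $u(x,y)$, and $U(\ri_E)=U\cap \mathrm{GL}_3(\ri_E)$.
For $n\geq1$, let $Z_n$ be the group of scalar matrices in $G$ congruent to
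$1$ modulo $\mi_E^n$.

The stabilizer of $e_2={}^t(0,1,0)$ in $G$ is $H=\U(1,1)$. We write its elements as
$2\times2$ matrices by deleting the middle row and column. For $n\in\Z$, put
\[
H_n=H\cap\begin{pmatrix}\ri_E&\mi_E^{-n}\\\mi_E^n&\ri_E\end{pmatrix},\qquad
U_H=U\cap H,\qquad U_n=U\cap H_n.
\]
Then $t_n\in H_n$, $\zeta^{-1}H_n\zeta=H_{n+2}$, and
$H=U_H\,t(E^\times)H_n$.

We fix a character $\psi_E$ of $E$ with conductor $\ri_E$.
Characters of $E$ are regarded as characters of $U$ through the isomorphism
$U/U_H\simeq E$, $u(x,y)\mapsto x$.
Throughout, $(\pi,V)$ is an irreducible smooth representation of $G$ which is
generic, so that there is a non-zero $l\in\mathrm{Hom}_U(\pi,\psi_E)$.
For $v\in V$ we put
\[
W_v(g)=l(\pi(g)v),\qquad \varphi_v(a)=W_v(t(a))\qquad(g\in G,\ a\in E^\times).
\]
For a compact subgroup $C$, let $\Av_C:V\to V^C$ be the averaging projection.
Since $W_v(t(a)u(x,y))=\psi_E(ax)\varphi_v(a)$, we have
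\begin{equation}\label{eq:cut}
\varphi_w=\ch_{\ri_E}\cdot\varphi_v\qquad\text{for } w=\Av_{U(\ri_E)}v,
\end{equation}
where $\ch$ stands for a characteristic function.

We shall use the following classical facts.
\begin{enumerate}
\item[(F1)] For each character $\chi\neq1$ of $E$, we have
$\dim\mathrm{Hom}_U(\pi,\chi)\leq1$ (\cite{Shalika}).
\item[(F2)] Let a group $A$ be the union of compact open subgroups
$A_0\subset A_1\subset\cdots$, and let $\chi$ be a smooth character of $A$.
A vector in a smooth representation of $A$ has zero image in the
$(A,\chi)$-coinvariants if and only if its $\chi|_{A_j}$-isotypic component
is zero for some $j$ (\cite{BZ} 2.33).
\item[(F3)] A supercuspidal representation of $G$ has no non-zero vector fixed by
$G\cap\mathrm{GL}_3(\ri_E)$ (\cite{Borel} Lemma 4.7).
\end{enumerate}

\subsection{Newforms}
For $n\geq0$, let $V(n)$ be the space of vectors fixed by the group
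\[
K_n=G\cap\begin{pmatrix}\ri_E&\ri_E&\mi_E^{-n}\\
\mi_E^n&1+\mi_E^n&\ri_E\\\mi_E^n&\mi_E^n&\ri_E\end{pmatrix}.
\]
The least $n$ with $V(n)\neq\{0\}$ is the \emph{conductor} $N_\pi$,
and the elements of $V(N_\pi)$ are the \emph{newforms}.
For supercuspidal $\pi$, the existence of such an $n$ will be part of
Theorem~\ref{thm:main}.

The next lemma is in \cite{M1} section 2. We prove it by following the orbit of $e_2$,
as is done in \cite{Tsai} and \cite{Cheng}.

\begin{lem}\label{lem:gen}
Let $n\geq0$. Then $H_n$ and $U(\ri_E)$ generate $K_n$.
\end{lem}
\begin{proof}
The stabilizer of $e_2$ in $K_n$ is $H_n$. So it suffices to move any
${}^t(a,b,c)\in K_ne_2$ to ${}^t(0,1,\p^n)$ using the two subgroups. We have
\begin{equation}\label{eq:norm}
a\bar c+b\bar b+c\bar a=1.
\end{equation}
If $c\in\mi_E^{n+1}$, then $b$ is a unit. In this case we make $a$ a unit, applying
$u(1,-1/2)$ if necessary, and then apply $t_n$.
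Thus we may assume $c\in\p^n\ri_E^\times$, and, using $t(\ri_E^\times)$, that $c=\p^n$.
Applying $u(x,-x\bar x/2)$ with $\bar x=(b-1)/c\in\ri_E$, we arrive at $b=1$.
Now $a+\bar a=0$ by \eqref{eq:norm}, and $u(0,-a/c)\in H_n$ makes $a=0$.
\end{proof}

\section{Rankin--Selberg convolution}\label{sec:RS}
Put $X=q^{1-2s}$ and $R=\C[X,X^{-1}]$.
For $P\in\C(X)$ we write $P^*(X)=P(X^{-1})$; this is the substitution $s\mapsto1-s$.

\subsection{Zeta integrals}
Let $\iota:\mathrm{SL}_2(F)\to H$ be conjugation by
$\mathrm{diag}(\sqrt{\epsilon},1)$. Each $h\in H$ can be written as $t(b)\iota(g)$.
For $\Phi\in\mathcal{C}_c^\infty(F^2)$ and a Whittaker function $W$ of $\pi$, one defines
\begin{align*}
f(s,h,\Phi)&=|b|_E^s\int_{F^\times}\Phi((0,r)g)\,|r|_E^s\,d^\times r,\\
Z(s,W,\Phi)&=\int_{U_H\backslash H}W(h)f(s,h,\Phi)\,dh.
\end{align*}
The function $f$ is well defined, and $Z(s,W,\Phi)$ converges absolutely for
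large $\mathrm{Re}(s)$ to an element of $\C(X)$
(\cite{Baruch} Lemma 2.5, Proposition 3.4).
The normalization of the measures does not affect our statements.
For $n\in\Z$, put $\Lambda_n=\mi_F^n\oplus\ri_F$ and $\Phi_n=\ch_{\Lambda_n}$.

Since $E^\times=\ri_E^\times F^\times$, an element $k\in H_n$ can be written as
$t(b)\iota(g)$ with $b$ a unit, and then $\Lambda_ng=\Lambda_n$.
Hence $f(s,t(a)k,\Phi_n)$ is a fixed multiple of $|a|_E^s(1-q^{-2s})^{-1}$.
In particular, $Z(s,W_v,\Phi_n)$ does not change when $v$ is replaced by $\Av_{H_n}v$.
Writing $dh$ as a multiple of $|a|_E^{-1}d^\times a\,dk$, we also get a constant
$c_n>0$ such that
\begin{equation}\label{eq:series}
Z(s,W_v,\Phi_n)=\frac{c_n}{1-q^{-1}X}\sum_{i\in\Z}\varphi_v(\p^i)(qX)^i
\qquad(v\in V^{H_n}).
\end{equation}

\subsection{$L$-factors}
Let $W$ range over the Whittaker functions of $\pi$ for all non-trivial characters
of $E$, and $\Phi$ over $\mathcal{C}_c^\infty(F^2)$.
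The span of the $Z(s,W,\Phi)$ has the form $L(s,\pi)R$, where $L(s,\pi)^{-1}$ is a
polynomial in $X$ with constant term $1$ (\cite{Baruch} p.~331).
This defines the $L$-factor. We put
\[
P_n(v)=\frac{Z(s,W_v,\Phi_n)}{L(s,\pi)}\in R,\qquad M_n=P_n(V)=P_n(V^{H_n}).
\]
For $v\in V^{H_n}$, the function $\varphi_v$ is $\ri_E^\times$-invariant.
Since $L(s,\pi)$ has neither a zero nor a pole at $X=0$, formula \eqref{eq:series}
gives, for such $v$,
\begin{equation}\label{eq:dict}
P_n(v)=0\iff\varphi_v=0,\qquad
P_n(v)\in\C[X]\iff\supp\varphi_v\subset\ri_E.
\end{equation}

\begin{lem}\label{lem:lattice}
{\rm(i)} $(1+X^j)M_n\subset M_{n+j}$ for all $j,n\in\Z$.

{\rm(ii)} $\sum_{n\in\Z}M_n=R$.
\end{lem}
\begin{proof}
Every lattice $\Lambda\subset F^2$ with the same volume as $\Lambda_n$ has the form
$\Lambda_ng$ with $g\in\mathrm{SL}_2(F)$. The substitution $h\mapsto h\iota(g)$ gives
\begin{equation}\label{eq:any}
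Z(s,W_v,\ch_\Lambda)/L(s,\pi)=P_n(\pi(\iota(g))v)\in M_n.
\end{equation}
The definition of $f$ also gives
\begin{equation}\label{eq:scale}
Z(s,W,\ch_{\p\Lambda})=q^{-1}X\,Z(s,W,\ch_\Lambda).
\end{equation}
It follows that $X^{\pm1}M_n\subset M_{n\pm2}$.

(i) The characteristic functions of the $q+1$ sublattices of index $q$ in $\Lambda_n$
add up to $\ch_{\Lambda_n}+q\,\ch_{\p\Lambda_n}$.
By \eqref{eq:any} and \eqref{eq:scale}, this proves the case $j=1$.
The case $j=0$ is trivial, and the others follow from the identities
\[
1+X^{j+1}=(1+X)(1+X^j)-X(1+X^{j-1}),\qquad 1+X^{-j}=X^{-j}(1+X^j).
\]

(ii) Replacing $\psi_E(x)$ by $\psi_E(ax)$ replaces $W(g)$ by $W(t(a)g)$, and
multiplies the zeta integral by $|a|_E^{1-s}$, a monomial in $X$.
As $\sum M_n$ is stable under $X^{\pm1}$, we need only consider the functions $W_v$.
We may also assume that $\Phi$ is invariant under the scalars $\ri_F^\times$,
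because averaging over them does not change $f$.
Then, for a small lattice $\Lambda$, the function $\Phi$ is a linear combination of
characteristic functions of sets $\ri_F^\times x+\Lambda$, $x\in F^2$.
Such a set is either $\Lambda$ or $(\ri_Fx+\Lambda)\setminus(\mi_Fx+\Lambda)$.
So $\Phi$ is a linear combination of characteristic functions of lattices,
and \eqref{eq:any} applies.
\end{proof}

\subsection{The functional equation}
Fix a character $\psi_F$ of $F$ with conductor $\ri_F$, and put
\[
\hat\Phi(x,y)=\int_{F^2}\Phi(x',y')\psi_F(yx'-xy')\,dx'dy',
\qquad \mathrm{vol}(\Lambda_0)=1.
\]
According to \cite{Baruch} Corollary 4.8, there is an element
$\gamma(s)=\gamma(s,\pi,\psi_F,\psi_E)$ of $\C(X)$ with
\[
\gamma(s)Z(s,W_v,\Phi)=Z(1-s,W_v,\hat\Phi)\qquad\text{for all $v$ and $\Phi$}.
\]
Put $e=\gamma(s)L(s,\pi)/L(1-s,\pi)$.
Since $\hat\Phi_n=q^{-n}\ch_{\p^{-n}\Lambda_n}$, formula \eqref{eq:scale} gives
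$Z(1-s,W_v,\hat\Phi_n)=X^nZ(1-s,W_v,\Phi_n)$. Therefore
\begin{equation}\label{eq:fe}
eP=X^nP^*\qquad(P\in M_n).
\end{equation}

\begin{prop}\label{prop:one}
There is an integer $m$ such that $e=X^m$ and $1\in M_m$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:lattice} (ii), we can write $1$ as a finite sum $\sum Q_n$
with $Q_n\in M_n$. Then \eqref{eq:fe} gives $e=\sum X^nQ_n^*$.
So $e$ lies in $R$ and takes the value $1$ at $X=1$.
Applying \eqref{eq:fe} to a non-zero $Q_n$, we get $ee^*=1$.
Thus $e$ is a unit of $R$, and hence $e=X^m$ for some $m$.
Now $Q_n^*=X^{m-n}Q_n$, and Lemma~\ref{lem:lattice} (i) shows that
\[
2=\sum_n(Q_n+Q_n^*)=\sum_n(1+X^{m-n})Q_n\in M_m.\qedhere
\]
\end{proof}

\section{The theorem on local newforms}\label{sec:main}
The last assertion of the following theorem is the main theorem of \cite{M2},
and the others were first proved in \cite{M1}.
We prove all of them in section~\ref{sec:pf}.

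\begin{thm}\label{thm:main}
Let $\pi$ be an irreducible generic supercuspidal representation of $G$,
and let $\psi_E$ have conductor $\ri_E$.
Then $N_\pi$ exists, $\dim V(N_\pi)=1$, and there is a newform $v$ such that
\[
Z(s,W_v,\Phi_{N_\pi})=L(s,\pi).
\]
\end{thm}

As in \cite{M2}, the theorem determines the $\varepsilon$-factor
\[
\varepsilon(s,\pi,\psi_F,\psi_E)=\gamma(s)\,L(s,\pi)/L(1-s,\widetilde\pi),
\]
where $\widetilde\pi$ is the contragredient of $\pi$.

\begin{cor}
In the situation of Theorem~\ref{thm:main}, with $\psi_F$ of conductor $\ri_F$, we have
$\varepsilon(s,\pi,\psi_F,\psi_E)=q^{-2N_\pi(s-1/2)}$.
\end{cor}
\begin{proof}
Taking $P=1$ and $n=N_\pi$ in \eqref{eq:fe}, we get $e=X^{N_\pi}$.
It remains to check that $L(s,\widetilde\pi)=L(s,\pi)$.
By \cite{MVW} p.~91, $\widetilde\pi$ is isomorphic to $g\mapsto\pi(\bar g)$.
For the latter representation, $l$ is a Whittaker functional with respect to
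$x\mapsto\psi_E(\bar x)$. Conjugation fixes $\zeta$ and preserves $H_n$, so the two
representations have the same integrals \eqref{eq:series}.
These determine the $L$-factor by Lemma~\ref{lem:lattice} (ii).
\end{proof}

\section{Zeta integrals and levels}\label{sec:level}
From now on $\pi$ is supercuspidal, that is, its Jacquet module $V_U$ is zero.

\subsection{Iwahori-fixed vectors}
Consider the Iwahori subgroups
\[
I_n=H_n\cap H_{n+1}
=H\cap\begin{pmatrix}\ri_E&\mi_E^{-n}\\\mi_E^{n+1}&\ri_E\end{pmatrix}
\qquad(n\in\Z)
\]
of $H$. The next lemma combines two standard arguments: Iwahori-fixed vectors
inject into the Jacquet module (cf.\ \cite{Borel}), and $V_{U_H}$ is a Kirillov
model (cf.\ \cite{BZ}, \cite{Baruch}). We give both in full.

\begin{lem}\label{lem:inj}
If $v\in V^{I_n}$ is non-zero, then $\varphi_v\neq0$.
\end{lem}
\begin{proof}
Let $k=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in H_{n+1}$.
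If $d\in\mi_E$, then $k\in t_{n+1}I_n$, and otherwise $k\in u(0,b/d)I_n$.
So $H_{n+1}/I_n$ is represented by $t_{n+1}$ and the $q$ elements of $U_{n+1}/U_n$.
Putting $v'=\Av_{U_{n+1}}v$, we obtain
\[
\pi(t_{n+1})v+qv'\in V^{H_{n+1}}.
\]
The first term is fixed by $t_{n+1}I_nt_{n+1}^{-1}=I_{n+1}$, and hence so is $v'$.
If $v'$ were zero, then $\pi(t_{n+1})v$, and therefore $v$, would be fixed by
$H_{n+1}$, giving $v=v'=0$. Thus $v'$ is a non-zero element of $V^{I_{n+1}}$.
By iteration, $\Av_{U_j}v\neq0$ for all $j\geq n$.
By (F2), the image $\xi$ of $v$ in the space of coinvariants $V_{U_H}$ is not zero.

The group $U/U_H\simeq E$ acts smoothly on $V_{U_H}$.
Choose characters $\chi_j$ of $\mi_E^{-j}$ for $j\geq0$, each extending the previous
one, such that the $\chi_j$-component of $\xi$ is non-zero. This is possible because
the $\chi_j$-component is the sum of the components for the extensions of $\chi_j$
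to $\mi_E^{-j-1}$. The $\chi_j$ define a character $\chi$ of $E$, and by (F2)
some element of $\mathrm{Hom}_U(\pi,\chi)$ does not vanish at $v$.
Since $V_U=\{0\}$, we have $\chi(x)=\psi_E(ax)$ with $a\neq0$.
By (F1), $\mathrm{Hom}_U(\pi,\chi)$ is spanned by $w\mapsto\varphi_w(a)$.
Hence $\varphi_v(a)\neq0$.
\end{proof}

\subsection{A criterion for level $n$}

\begin{prop}\label{prop:descent}
Let $n\geq0$, and suppose that $Z_{n+1}$ acts trivially on $V$.
If $v\in V^{H_n}$ and $\supp\varphi_v\subset\ri_E$, then $v\in V(n)$.
\end{prop}
\begin{proof}
For each $j\geq0$, the vector $\pi(\zeta^{-j})v$ satisfies the hypotheses with $n+2j$
in place of $n$. For large $j$ it is fixed by $U(\ri_E)$, since $v$ is smooth,
and so it lies in $V(n+2j)$ by Lemma~\ref{lem:gen}.
By descending induction on $j$, we may therefore assume that
$\pi(\zeta^{-1})v\in V(n+2)$. This means that $v$ is fixed by
\[
\zeta K_{n+2}\zeta^{-1}=G\cap\begin{pmatrix}\ri_E&\mi_E&\mi_E^{-n}\\
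\mi_E^{n+1}&1+\mi_E^{n+2}&\mi_E\\\mi_E^n&\mi_E^{n+1}&\ri_E\end{pmatrix}.
\]

Then $v$ is also fixed by $\Gamma=G\cap(1+\mathrm{M}_3(\mi_E^{n+1}))$.
Indeed, let $b$ be the middle entry of $g\in\Gamma$, and put $z=(1+b)/(1+\bar b)$.
We have $z\bar z=1$, and $z-b=(1-b\bar b)/(1+\bar b)$ lies in
$\mi_E^{2n+2}\subset\mi_E^{n+2}$ by \eqref{eq:norm}.
So $z\in Z_{n+1}$ and $z^{-1}g\in\zeta K_{n+2}\zeta^{-1}$.

Put $w=\Av_{U(\ri_E)}v$. This vector is fixed by $\Gamma$, because $U(\ri_E)$
normalizes $\Gamma$. It is fixed by $t(\ri_E^\times)U_n$, because this group fixes
$v$ and normalizes $U(\ri_E)$. By the Iwahori decomposition, $I_n$ is the product of
$t(\ri_E^\times)U_n$ and its lower unipotent subgroup, which is contained in $\Gamma$.
Hence $v-w\in V^{I_n}$. But $\varphi_{v-w}=0$ by \eqref{eq:cut}, so $v=w$ by
Lemma~\ref{lem:inj}. Thus $v$ is fixed by $U(\ri_E)$, and
Lemma~\ref{lem:gen} gives $v\in V(n)$.
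\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf}
Let $m$ be as in Proposition~\ref{prop:one}.
For $n\geq m$, the non-zero polynomial $1+X^{n-m}$ belongs to $M_n$ by
Lemma~\ref{lem:lattice} (i), so it equals $P_n(v)$ for some $v\in V^{H_n}$.
By \eqref{eq:dict} and Proposition~\ref{prop:descent}, we obtain
\begin{equation}\label{eq:exist}
V(n)\neq\{0\}\quad\text{if $n\geq\max(m,0)$ and $Z_{n+1}$ acts trivially on $V$.}
\end{equation}
This applies to all large $n$, so $N=N_\pi$ exists.
We have $N\geq1$ by (F3), and the central subgroup $Z_N$ of $K_N$ acts trivially on $V$.
Since $V(N-1)=\{0\}$, statement \eqref{eq:exist} for $n=N-1$ forces $m\geq N$.

Let $v$ be any non-zero newform, and put $P=P_N(v)$.
Then $\supp\varphi_v\subset\ri_E$ by \eqref{eq:cut}, and $\varphi_v\neq0$ by
Lemma~\ref{lem:inj}. So $P$ is a non-zero element of $\C[X]$ by \eqref{eq:dict}.
The functional equation \eqref{eq:fe} reads
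\[
X^{m-N}P(X)=P(X^{-1}).
\]
All exponents on the left are at least $m-N\geq0$, and all exponents on the right
are at most $0$. Hence $m=N$, and $P$ is a non-zero constant.
Thus $P_N$ maps $V(N)$ isomorphically onto $\C$, and the newform with $P_N(v)=1$
satisfies $Z(s,W_v,\Phi_N)=L(s,\pi)$. \qed

\end{document}
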